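\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{qu}[equation]{Question}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\Br}{\operatorname{\mathsf{Br}}}
\newcommand{\cores}{\operatorname{\mathsf{cor}}}
\newcommand{\Trd}{\operatorname{\mathsf{Trd}}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\sots}[1]{\mathsf{S}_2(#1)}
\newcommand{\mg}[1]{{#1}^{\times}}
\newcommand{\sq}[1]{{#1}^{\times 2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\la\!\la}
\newcommand{\rra}{\ra\!\ra}
\newcommand{\nat}{\mathbb{N}}
\renewcommand{\leq}{\leqslant}
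\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Sharper bounds on the index of exponent-$4$ algebras]
{Sharper bounds on the index of exponent-$4$ algebras in terms of the $u$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a nonreal field $F$ of characteristic different from $2$, every central simple algebra of exponent $4$ is shown to have index $2^n$ with $n<\frac{23}{16}u(F)$. The coefficient known previously was $\frac32$.
It is lowered further to $\frac43$ when $-1$ is a square in $F$, and to $\frac54$ when $\I^3F=0$.
For $u(F)=6$, the optimal bound $32$ on the index is obtained, provided that one of $-1$, $2$, $-2$ is a square in $F$.
In the presence of roots of unity, the bound for exponent $2^e$ is improved as well.

\medskip\noindent
{\sc Classification} (MSC 2020): 11E81, 12E15, 16K20, 16K50
\end{abstract}

\maketitle

\section{Introduction}

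Let $F$ be a field of characteristic different from $2$.
We write $\Br(F)$ for its Brauer group, $\Br_n(F)$ for the subgroup annihilated by $n$, and $\ind\alpha$ for the index of a class $\alpha\in\Br(F)$. The class obtained from $\alpha$ by scalar extension to a field $L$ is written $\alpha_L$.
For $a,b\in\mg F$, let $(a,b)\in\Br_2(F)$ be the class of the quaternion algebra with parameters $a$ and $b$. We call it a \emph{quaternion class}.

Quadratic forms are assumed to be regular. Let $\I^nF$ be the $n$-th power of the fundamental ideal in the Witt ring of $F$, and let $e_2:\I^2F\to\Br_2(F)$ be the Clifford invariant.
If $F$ is nonreal, that is, if $-1$ is a sum of squares in $F$, then its \emph{$u$-invariant} $u(F)$ is the supremum of the dimensions of the anisotropic quadratic forms over $F$.
Our standard references are \cite{Draxl} and \cite{GS} for central simple algebras, and \cite{EKM} and \cite{Lam} for quadratic forms.

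The two subjects are tied together by the following result.

\begin{thm}[Merkurjev]\label{T:Mer}
The rule $\{a,b\}\mapsto(a,b)$ defines an isomorphism $K_2(F)/2K_2(F)\to\Br_2(F)$. In particular, $e_2$ is surjective.
\end{thm}
\begin{proof}
See \cite{Mer81}.
\end{proof}

The \emph{$2$-symbol length} $\lambda_2(F)$ is the least $l\in\nat$ such that every element of $\Br_2(F)$ is a sum of $l$ quaternion classes, or $\infty$ if there is none.
The Clifford invariant of a form of dimension $2l+2$ in $\I^2F$ is a sum of $l$ quaternion classes. Hence, if $F$ is nonreal and $u(F)\leq 2l+3$, then $\lambda_2(F)\leq l$, and every class of exponent $2$ has index at most $2^l$; see \cite[Th\'eor\`eme 2]{Kahn}.
For exponent $4$, the following is known.

\begin{thm}[Becher--Bing\"ol]\label{T:BB}
Let $l$ be a positive integer.
\begin{enumerate}[$(a)$]
\item If $F$ is nonreal and $u(F)\leq 2l+3$, then $\ind\alpha\leq 2^{3l}$ for all $\alpha\in\Br_4(F)$.
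\item There exists a nonreal field of $u$-invariant at most $2l+2$ having a Brauer class of exponent $4$ and index $2^{2l+1}$.
\end{enumerate}
\end{thm}
\begin{proof}
For $(a)$, see \cite[Propositions 3.5, 3.6 and Theorem 3.11]{BB}, which are combined in \cite[Corollary 3.12]{BB}. For $(b)$, see \cite[Example 4.4]{BB}.
\end{proof}

We are not aware of any earlier improvement of $(a)$. The two parts match only for $l=1$, which raises the following problem.

\begin{qu}\label{Q:main}
If $F$ is nonreal, is $\ind\alpha\leq 2^{u(F)-1}$ for all $\alpha\in\Br_4(F)$?
\end{qu}

In this article we lower the upper bound.
Let $F$ be nonreal with $u(F)\leq 2l+3$, where $l\geq 2$, and let $\alpha\in\Br_4(F)$ have index $2^n$. We obtain the following estimates.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
Further hypothesis on $F$ & Bound on $n$ & Reference\\ \hline
none & $3l+2-\lfloor\frac{l+2}8\rfloor$ & Corollary \ref{C:general}\\
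$-1$ is a square & $\frac83l+1$ & Corollary \ref{C:roots}\\
$-1$ and $2$ are squares & $\frac83l$ & Corollary \ref{C:roots}\\
$\I^3F=0$ & $\lceil\frac52l\rceil+1$ & Theorem \ref{T:I3}\\
$\I^3F=0$, one of $-1,2,-2$ is a square & $\lceil\frac52l\rceil$ & Theorem \ref{T:I3}
\end{tabular}
\end{center}

The first line yields $n<\frac{23}{16}u(F)$ and is sharper than Theorem \ref{T:BB} for $l\geq 22$. The third and the fifth are sharper for all $l\geq2$.
For $l=2$, the last line is optimal. It answers Question \ref{Q:main} positively for $u(F)=6$ whenever one of $-1,2,-2$ is a square in $F$, so in particular in positive characteristic; see Corollary \ref{C:u6} and Example \ref{E:opt}.
We do not settle Question \ref{Q:main} for $u(F)\geq 8$, nor for the remaining fields with $u(F)=6$.

As in \cite[Proposition 2.5]{Tig84} and \cite{BB}, we bound $\ind\alpha$ by finding a class $\delta$ of small index with $2\delta=2\alpha$.
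In those articles, $2\alpha$ is written as a sum of quaternion classes, and each of them contributes a factor $4$ to the bound on $\ind\delta$.
Our starting point is that two quaternion classes contribute only a factor $8$ when their sum is a symbol of degree $4$ and enough roots of unity are present. Rost, Serre and Tignol \cite{RST} determined when such a sum is a symbol.

In Section \ref{S:couples}, we use the $u$-invariant to group a fixed proportion of the quaternion classes into pairs of this kind.
In Section \ref{S:roots}, we deduce bounds for all exponents $2^e$ over fields with roots of unity.
Section \ref{S:general} deals with exponent $4$ over arbitrary nonreal fields, and Section \ref{S:I3} with the case where $\I^3F=0$.

\section{Pairing quaternion classes}\label{S:couples}

Since finite fields have trivial Brauer group, we assume throughout that $F$ is infinite.
In an algebraic closure of $F$, we fix a primitive $n$-th root of unity $\zeta_n$ for each power $n$ of $2$, in such a way that $\zeta_{2n}^2=\zeta_n$.
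For a field $L$ containing $\zeta_n$ and $a,b\in\mg L$, let $(a,b)_n\in\Br_n(L)$ be the class of the symbol algebra of degree $n$ with generators $x,y$ and relations $x^n=a$, $y^n=b$, $xy=\zeta_nyx$. Thus $(a,b)_2=(a,b)$.
These symbols are bimultiplicative and skew-symmetric, and they satisfy $(a,1-a)_n=0$ for $a\neq 1$. If $\zeta_{2n}\in L$, then $2(a,b)_{2n}=(a,b)_n$. See \cite[\S11]{Draxl}.

For $n\geq 2$, $\zeta_{2n}\in L$ and $a,d,s\in\mg L$ with $a\neq1$, these rules give
\begin{equation}\label{E:merge}
(a,s)_n+(d,1-a)_n+(d,s)_{n/2}\,=\,\bigl(ad^2,(1-a)s^2\bigr)_{2n}\,.
\end{equation}
Read from right to left with $n=2$, this is the familiar decomposition of a symbol of degree $4$ and exponent $2$; compare \cite{Tig83}. We will mostly read it from left to right.

We set $\lla a\rra=\la1,-a\ra$ and $\lla a,b\rra=\lla a\rra\otimes\lla b\rra$.
An element $c\in\mg F$ is a \emph{slot} of $(a,b)$ if $(a,b)=(c,d)$ for some $d\in\mg F$, or equivalently, if $\la a,b,-ab\ra$ represents $c$.
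If $(a,c)=0$, then the conic $aX^2+cY^2=1$ has infinitely many rational points. In that case we can multiply $a$ and $c$ by nonzero squares to achieve that $a+c=1$.

\begin{lem}\label{L:slot}
Let $a\in\mg F$ and let $\rho$ be a $2$-fold Pfister form such that $\lla a\rra\otimes\rho$ is hyperbolic. Then $e_2(\rho)$ has a slot $c$ with $(a,c)=0$.
\end{lem}
\begin{proof}
If $a\in\sq F$, then any slot will do. Assume that $a\notin\sq F$ and write $\rho=\lla x,y\rra$.
As $\rho\simeq a\rho$, the form $\rho$ represents $a$. Hence $a=w^2-c$ for some $w\in F$ and some value $c$ of $\la x,y,-xy\ra$. Then $c=w^2-a$ is nonzero, and it is a slot with $(a,c)=0$.
\end{proof}

Let $\sots F$ be the group of nonzero sums of two squares in $F$. A form $q$ is called \emph{$2$-torsion} if $2\times q$ is hyperbolic, that is, if $q\simeq -q$.
For $k\in\nat$, we set
$$\B_k(F)=\{(s_1,b_1)+\dots+(s_k,b_k)\mid s_1,\dots,s_k\in\sots F,\ b_1,\dots,b_k\in\mg F\}\,.$$
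If $-1\in\sq F$, then $\B_k(F)$ consists of all sums of $k$ quaternion classes.
We collect what we need from \cite{BB}, where the connection to \cite{LLT} is explained.

\begin{prop}\label{P:known}
Let $k\in\nat$.
\begin{enumerate}[$(a)$]
\item $\B_k(F)$ is the set of Clifford invariants of the $2$-torsion forms of dimension $2k+2$ in $\I^2F$.
\item Every element of $\B_1(F)$ is twice the class of a cyclic algebra of degree dividing $4$. Hence every element of $\B_k(F)$ is twice a class of index at most $4^k$.
\item If $F$ is nonreal and $u(F)\leq 2k+3$, then $2\alpha\in\B_k(F)$ for all $\alpha\in\Br_4(F)$.
\end{enumerate}
\end{prop}
\begin{proof}
One inclusion in $(a)$ is \cite[Lemma 3.2]{BB}. For the other, note that $\lla s,b\rra$ is $2$-torsion for $s\in\sots F$, and that $k$ such forms can be scaled so that their orthogonal sum splits off $k-1$ hyperbolic planes.
For $(b)$, see \cite[Proposition 3.1]{BB}. For $(c)$, see \cite[Propositions 3.3 and 3.6]{BB}.
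\end{proof}

We call a class in $\Br_2(F)$ a \emph{couple} if it can be written as
$$(a,s)+(d,1-a)$$
with $a\in F\smallsetminus\{0,1\}$, $s\in\sots F$ and $d\in\mg F$ such that $(d,1-a)\in\B_1(F)$. If $-1\in\sq F$, then any $s,d\in\mg F$ are allowed here.

The next statement is a reformulation of a special case of the cyclicity criterion in \cite{RST}. This case has a short proof, which we give.

\begin{prop}[Rost--Serre--Tignol]\label{P:RST}
Assume that $-1\in\sq F$. Let $\pi$ and $\rho$ be $2$-fold Pfister forms over $F$ such that $\pi\otimes\rho$ is hyperbolic. Then $e_2(\pi)+e_2(\rho)$ is a couple.
\end{prop}
\begin{proof}
Set $\beta=e_2(\pi)+e_2(\rho)$. Let $Q_1$ and $Q_2$ be the quaternion algebras with norm forms $\pi$ and $\rho$, and let $A=Q_1\otimes_FQ_2$.
We first show that $\beta=(f,g)_4$ for some $f,g\in\mg F$.
This is clear if $\beta$ is a quaternion class, because $(f,g)=(f,g^2)_4$. So we may assume that $A$ is a division algebra.

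Fix a nonzero pure quaternion $i\in Q_1$, and let $W$ be the $8$-dimensional space of elements of $A$ which anticommute with $i$.
Since $-1\in\sq F$, the $16$-dimensional form $x\mapsto\Trd_A(x^2)$ on $A$ is isometric to $\pi\otimes\rho$, hence hyperbolic.
It is therefore isotropic on the $9$-dimensional space $Fi\oplus W$.
Choose $x=ci+w\neq0$ with $c\in F$, $w\in W$ and $\Trd_A(x^2)=0$. Then $w\neq0$, because $\Trd_A(i^2)\neq0$.

The unit $iw$ anticommutes with $i$ and with $w$, so $x$ is conjugate to $-x$. Thus the reduced characteristic polynomial of $x$ is even. As $\Trd_A(x^2)=0$, it equals $X^4-f$ for some $f\in\mg F$.
This polynomial is separable, and it is a power of the minimal polynomial of $x$, so it is irreducible. By the Skolem--Noether Theorem, we obtain that $\beta=(f,g)_4$ for some $g\in\mg F$.

Now $(f,g)=2\beta=0$. Hence $f=ad^2$ and $g=(1-a)s^2$ for certain $a,d,s\in\mg F$, and \eqref{E:merge} with $n=2$ gives $\beta=(a,s)+(d,1-a)$.
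\end{proof}

The $u$-invariant enters through the following statement.

\begin{prop}\label{P:extract}
Assume that $F$ is nonreal. Let $k\geq 1$, let $\beta\in\B_k(F)$, and let $\pi$ be a Pfister form over $F$. Suppose that one of the following holds:
\begin{enumerate}[$(i)$]
\item $\dim\pi=2$ and $u(F)<4(k+1)$.
\item $\dim\pi=4$, $-1\in\sq F$ and $u(F)<6(k+1)$.
\end{enumerate}
Then there exists a $2$-fold Pfister form $\rho$ such that $\pi\otimes\rho$ is hyperbolic, $e_2(\rho)\in\B_1(F)$ and $\beta-e_2(\rho)\in\B_{k-1}(F)$.
\end{prop}
\begin{proof}
We use Proposition \ref{P:known}\,$(a)$ repeatedly. Write $\beta=e_2(q)$ with a $2$-torsion form $q$ of dimension $2k+2$ in $\I^2F$.
If $q$ is isotropic, then $\beta\in\B_{k-1}(F)$, and we take $\rho$ hyperbolic. Assume now that $q$ is anisotropic.

In case $(i)$, write $\pi=\lla a\rra$. As $\dim(\pi\otimes q)>u(F)$, there are nonzero vectors $v_1,v_2$ with $q(v_1)=aq(v_2)$. As $q\simeq-q$, there is also a vector $v_3$ with $q(v_3)=-q(v_1)$.
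In case $(ii)$, choose a subform $\la c_1,c_2,c_3\ra$ of $\pi$. As $3\dim q>u(F)$, there are vectors $v_1,v_2,v_3$, not all zero, with $c_1q(v_1)+c_2q(v_2)+c_3q(v_3)=0$.

Let $\tau$ be the restriction of $q$ to a $3$-dimensional subspace containing $v_1,v_2,v_3$. It is regular because $q$ is anisotropic. In both cases, $\pi\otimes\tau$ and $2\times\tau$ are isotropic.
Write $\tau\simeq\la x_1,x_2,x_3\ra$ and set $c=x_1x_2x_3$ and $\rho=\lla -x_1x_2,-x_1x_3\rra$. Then $\tau\perp\la c\ra\simeq c\rho$.
So the Pfister forms $\pi\otimes\rho$ and $2\times\rho$ are isotropic, hence hyperbolic. In particular $e_2(\rho)\in\B_1(F)$.

Finally, write $q\simeq\tau\perp q'$. The form $q'\perp\la-c\ra$ has dimension $2k$ and is Witt equivalent to $q\perp-c\rho$. It is thus a $2$-torsion form in $\I^2F$ with Clifford invariant $\beta-e_2(\rho)$. Hence $\beta-e_2(\rho)\in\B_{k-1}(F)$.
\end{proof}

\begin{thm}\label{T:couples}
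Assume that $F$ is nonreal, and let $l\geq2$ be an integer with $u(F)\leq 2l+3$.
Set $t=\lceil\frac l3\rceil$ if $-1\in\sq F$, and $t=\lfloor\frac{l+2}4\rfloor$ otherwise.
Then every element of $\B_l(F)$ is the sum of $t$ couples and an element of $\B_{l-2t}(F)$.
\end{thm}
\begin{proof}
Let $k=l-2j$ with $0\leq j\leq t-1$. It suffices to show that $k\geq2$ and that every $\beta\in\B_k(F)$ is the sum of a couple and an element of $\B_{k-2}(F)$.

Suppose first that $-1\in\sq F$. Then $j\leq\frac{l-1}3$, so $k\geq\frac{l+2}3$. Hence $k\geq2$ and $6k\geq 2l+4>u(F)$.
Write $\beta=e_2(\pi)+\beta'$ with a $2$-fold Pfister form $\pi$ and $\beta'\in\B_{k-1}(F)$.
Proposition \ref{P:extract}, applied to $\beta'$, provides a $2$-fold Pfister form $\rho$ such that $\pi\otimes\rho$ is hyperbolic and $\beta'-e_2(\rho)\in\B_{k-2}(F)$.
By Proposition \ref{P:RST}, $e_2(\pi)+e_2(\rho)$ is a couple.

Suppose now that $-1\notin\sq F$. Then $j\leq\frac{l-2}4$, so $k\geq\frac{l+2}2$. Hence $k\geq 2$ and $4k\geq2l+4>u(F)$.
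Write $\beta=(a,s)+\beta'$ with $a\in\mg F$, $s\in\sots F$ and $\beta'\in\B_{k-1}(F)$.
Proposition \ref{P:extract} provides a $2$-fold Pfister form $\rho$ such that $\lla a\rra\otimes\rho$ is hyperbolic, $e_2(\rho)\in\B_1(F)$ and $\beta'-e_2(\rho)\in\B_{k-2}(F)$.
By Lemma \ref{L:slot}, we have $e_2(\rho)=(d,c)$ with $(a,c)=0$. After multiplying $a$ and $c$ by squares, we have $c=1-a$. Thus $(a,s)+e_2(\rho)$ is a couple.
\end{proof}

\section{Dividing by a power of $2$ in the Brauer group}\label{S:roots}

If $\zeta_{2^e}\in F$ and $\lambda_2(F)\leq l$, then every class in $\Br_{2^e}(F)$ has index $2^n$ with $n\leq\frac{e(e+1)}2l$. This is \cite[Theorem 2.6]{BB}, and it goes back to the proof of \cite[Proposition 2.5]{Tig84}.
Couples allow us to do better in terms of the $u$-invariant.

\begin{thm}\label{T:roots}
Assume that $F$ is nonreal, and let $l\geq2$ be an integer with $u(F)\leq2l+3$. Let $e\geq1$ be such that $\zeta_{2^e}\in F$, and set $L=F(\zeta_{2^{e+1}})$.
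For every $\alpha\in\Br_{2^e}(F)$, we have $\ind\alpha_L=2^n$ with
$$n\leq\tfrac{e(e+1)}2\,l-\tfrac{e(e-1)}2\left\lceil\tfrac l3\right\rceil.$$
\end{thm}
\begin{proof}
We use induction on $e$. The case $e=1$ holds because $\lambda_2(F)\leq l$.
Let $e\geq2$, and set $m=2^e$ and $t=\lceil\frac l3\rceil$. Then $-1\in\sq F$ and $2^{e-1}\alpha\in\Br_2(F)=\B_l(F)$. By Theorem \ref{T:couples}, we can write
$$2^{e-1}\alpha=\sum_{j=1}^t\bigl((a_j,s_j)+(d_j,1-a_j)\bigr)+\sum_{j=1}^{l-2t}(x_j,y_j)$$
with all entries in $\mg F$. In $\Br(F)$, we set
$$\delta=\sum_{j=1}^t\bigl((a_j,s_j)_m+(d_j,1-a_j)_m+(d_j,s_j)_{m/2}\bigr)+\sum_{j=1}^{l-2t}(x_j,y_j)_m\,.$$
The terms $(d_j,s_j)_{m/2}$ are annihilated by $2^{e-1}$, so $2^{e-1}\delta=2^{e-1}\alpha$.
By \eqref{E:merge}, each of the first $t$ summands of $\delta$ becomes a symbol of degree $2^{e+1}$ over $L$. Hence
$$\log_2\ind\delta_L\leq(e+1)t+e(l-2t)=el-(e-1)t\,.$$
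Since $\alpha-\delta\in\Br_{2^{e-1}}(F)$ and $F(\zeta_{2^e})=F$, the induction hypothesis gives
$$\log_2\ind(\alpha-\delta)\leq\tfrac{(e-1)e}2\,l-\tfrac{(e-1)(e-2)}2\,t\,.$$
The statement follows by adding the two inequalities.
\end{proof}

\begin{cor}\label{C:roots}
Under the hypotheses of Theorem \ref{T:roots}, every $\alpha\in\Br_{2^e}(F)$ has index $2^n$ with $n\leq\frac{e(e+2)}3l+1$. If $\zeta_{2^{e+1}}\in F$, then $n\leq\frac{e(e+2)}3l$.
\end{cor}
\begin{proof}
We have $\frac{e(e+1)}2-\frac{e(e-1)}6=\frac{e(e+2)}3$. Moreover $[L:F]\leq2$, and $\ind\alpha$ divides $[L:F]\cdot\ind\alpha_L$.
\end{proof}

\begin{rem}
If $-1\in\sq F$ and $\I^4F=0$, then any sum of two quaternion classes is a couple, by Proposition \ref{P:RST}. In this case, the proof of Theorem \ref{T:roots} works with $\lfloor\frac l2\rfloor$ in place of $\lceil\frac l3\rceil$.
\end{rem}

\section{Dividing by $2$ without roots of unity}\label{S:general}

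We now remove the hypothesis on roots of unity for exponent $4$.
It does not help to apply Corollary \ref{C:roots} to $F(\zeta_4)$, since the general bound on the $u$-invariant of a quadratic extension is $\frac32u(F)$; see \cite[Theorem 4.3]{EL}.
Instead, we divide by $2$ in $\Br(F)$ and adjoin roots of unity only to estimate the index. This produces one additional quaternion class for each couple, but any two of these can be merged.

Set $K=F(\zeta_4)$ and $M=F(\zeta_8)$. In the next three statements we assume that $-1\notin\sq F$.
Let $z\mapsto\bar z$ be the nontrivial automorphism of $K/F$, so that $\sots F=\{z\bar z\mid z\in\mg K\}$. Let $\cores:\Br(K)\to\Br(F)$ be the corestriction.
We write $\equiv$ for congruence in $\Br(K)$ modulo the image of $\Br_2(F)$. Note that $\cores$ vanishes on this image.

\begin{lem}\label{L:change}
Let $a,b,c,d\in\mg F$ be such that $(a,b)=(c,d)$ in $\Br(F)$. Then $(a,b)_4\equiv(c,d)_4$ in $\Br(K)$.
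\end{lem}
\begin{proof}
The rule $\{x,y\}\mapsto(x,y)_4$ defines a homomorphism $K_2(F)\to\Br(K)$, which maps $2K_2(F)$ into the image of $\Br_2(F)$. By Theorem \ref{T:Mer}, the element $\{a,b\}-\{c,d\}$ lies in $2K_2(F)$.
\end{proof}

The next lemma is a counterpart for symbols of the transfer argument behind \cite[Theorem 4.3]{EL}.

\begin{lem}\label{L:two}
Let $z_1,z_2\in\mg K$ and $b_1,b_2\in\mg F$. There exist $x,y\in\mg K$ such that $(z_1,b_1)+(z_2,b_2)\equiv(x,y)$.
\end{lem}
\begin{proof}
We are free to multiply $z_1$ and $z_2$ by elements of $\mg F$. Hence the statement is clear if one of $z_1$, $z_2$, $z_1/z_2$ lies in $F$.
Otherwise $1=f_1z_1+f_2z_2$ with $f_1,f_2\in\mg F$, so we may assume that $z_1+z_2=1$. Then $(z_1,z_2)=0$, and hence
$(z_1b_2,z_2b_1)=(z_1,b_1)+(z_2,b_2)+(b_1,b_2)\equiv(z_1,b_1)+(z_2,b_2)$.
\end{proof}

\begin{prop}\label{P:half}
Let $\beta\in\Br_2(F)$ be a couple. There exist $\delta\in\Br(F)$, $z\in\mg K$ and $b\in\mg F$ such that $2\delta=\beta$ and such that the class $\delta_M-(z,b)$ in $\Br(M)$ has index at most $8$.
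\end{prop}
\begin{proof}
For $z\in\mg K$ and $b\in\mg F$, set $\delta(z,b)=\cores(z,b)_4$. By the projection formula, $2\delta(z,b)=(z\bar z,b)$.
As $\bar\zeta_4=\zeta_4^{-1}$, the conjugate of the class $(z,b)_4$ is $-(\bar z,b)_4$. Therefore
$$\delta(z,b)_K=(z/\bar z,b)_4=(z\bar z,b)_4+(\bar z,b)\,.$$

Write $\beta=(a,s)+(d,1-a)$ as in the definition of a couple. Choose $y,z\in\mg K$ and $b\in\mg F$ with $s=y\bar y$ and $(d,1-a)=(z\bar z,b)$ in $\Br(F)$.
Set $w=y/\bar y$ and $\delta'=\delta(\bar z,b)-\delta(y,a)$. Then $2\delta'=\beta$ and
$$\delta'_K=(a,w)_4+(z\bar z,b)_4+(z,b)\,.$$
By Lemma \ref{L:change}, we have $(z\bar z,b)_4\equiv(d,1-a)_4$. Since $w\in s\sq K$, we also have $(d,w)\equiv0$.
Hence there exists $\delta\in\delta'+\Br_2(F)$ with
$$\delta_K=(a,w)_4+(d,1-a)_4+(d,w)+(z,b)\,.$$
Then $2\delta=\beta$, and \eqref{E:merge} yields $\delta_M-(z,b)=(ad^2,(1-a)w^2)_8$.
\end{proof}

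\begin{thm}\label{T:general}
Let $F$ be any nonreal field of characteristic different from $2$, and let $l\geq 2$ be an integer with $u(F)\leq2l+3$.
For every $\alpha\in\Br_4(F)$, we have $\ind\alpha_{F(\zeta_8)}=2^n$ with
$$n\leq 3l-\left\lfloor\tfrac{l+2}8\right\rfloor.$$
\end{thm}
\begin{proof}
If $-1\in\sq F$, then this follows from Theorem \ref{T:roots} with $e=2$, because $\frac l3\geq\frac{l+2}8$.
Assume that $-1\notin\sq F$ and set $t=\lfloor\frac{l+2}4\rfloor$.
By Proposition \ref{P:known} and Theorem \ref{T:couples}, we have
$$2\alpha=\beta_1+\dots+\beta_t+2\delta_0$$
with couples $\beta_1,\dots,\beta_t$ and a class $\delta_0\in\Br(F)$ of index at most $4^{l-2t}$.
For $1\leq j\leq t$, choose $\delta_j$, $z_j$ and $b_j$ for $\beta_j$ according to Proposition \ref{P:half}, and set $\theta_j=(\delta_j)_M-(z_j,b_j)$.
The class $\gamma=\alpha-(\delta_0+\dots+\delta_t)$ lies in $\Br_2(F)$.
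By Lemma \ref{L:two}, we have
$$(z_1,b_1)+\dots+(z_t,b_t)=\eta+\gamma'_K\,,$$
where $\gamma'\in\Br_2(F)$ and $\eta$ is a sum of $\lceil\frac t2\rceil$ quaternion classes over $K$. Thus
$$\alpha_M=\theta_1+\dots+\theta_t+(\delta_0)_M+\eta_M+(\gamma+\gamma')_M\,.$$
As $\lambda_2(F)\leq l$, the class $\gamma+\gamma'$ has index at most $2^l$. It follows that
$$n\leq 3t+2(l-2t)+\left\lceil\tfrac t2\right\rceil+l=3l-\left\lfloor\tfrac t2\right\rfloor,$$
and $\lfloor\frac t2\rfloor=\lfloor\frac{l+2}8\rfloor$.
\end{proof}

\begin{cor}\label{C:general}
Assume that $F$ is nonreal with $6\leq u(F)<\infty$, and let $\alpha\in\Br_4(F)$ have index $2^n$.
Then $n\leq3l+2-\lfloor\frac{l+2}8\rfloor$ for every integer $l$ with $u(F)\leq2l+3$. In particular,
$$n<\tfrac{23}{16}\,u(F)\,.$$
\end{cor}
\begin{proof}
The first inequality follows from Theorem \ref{T:general}, as $[F(\zeta_8):F]$ divides $4$.
Take $l=\lfloor\frac12u(F)\rfloor-1$. Since $\lfloor\frac{l+2}8\rfloor\geq\frac{l-5}8$, we get $n\leq\frac{23l+21}8\leq\frac{23}{16}u(F)-\frac14$.
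\end{proof}

For $u(F)\leq5$, we have $n\leq 3$ by Theorem \ref{T:BB}, and $n=0$ if $u(F)\leq3$. So the inequality $n<\frac{23}{16}u(F)$ holds for all nonreal fields.

\section{Fields with $\I^3=0$ and fields with $u$-invariant $6$}\label{S:I3}

When $\I^3F=0$, any two quaternion classes can be treated together, and almost no roots of unity are needed.
In this section, we set $F'=F$ if one of $-1$, $2$, $-2$ is a square in $F$, and $F'=F(\sqrt2)$ otherwise.
Note that $F'=F$ in positive characteristic, because the product of two nonsquares in a finite field is a square.

\begin{prop}\label{P:biquat}
Assume that $\I^3F=0$. Let $\beta\in\Br_2(F)$ be a sum of two quaternion classes.
Then there exists $\delta\in\Br(F)$ such that $2\delta=\beta$ and $\delta_{F'}$ is the class of a cyclic algebra of degree dividing $8$.
\end{prop}
\begin{proof}
For any form $q$ in $\I^2F$ and any $c\in\mg F$, the hypothesis yields $q\simeq cq$. Hence such a form is $2$-torsion, and it represents $1$ if $\dim q>0$.
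In particular, all quaternion classes lie in $\B_1(F)$. By Proposition \ref{P:known}\,$(b)$, we may therefore assume that $\beta$ is not a quaternion class.

Suppose first that $-1\in\sq F$. Applying Lemma \ref{L:slot} twice, we write $\beta=(a,s)+(d,c)$ with $(a,\zeta_4)=0$ and $(a,c)=0$. We may assume that $c=1-a$.
By \eqref{E:merge}, we have $\beta=(f,g)_4$ for $f=ad^2$ and $g=(1-a)s^2$.
Since $\beta$ is not a quaternion class, $f$ is not a square, so $L=F(\sqrt[4]f)$ is a cyclic extension of degree $4$ of $F$.
As $(f,-1)_4=(f,\zeta_4)=(a,\zeta_4)=0$, the element $-1$ is a norm of $L/F$.
By a theorem of Albert, $L/F$ then embeds into a cyclic extension of degree $8$, and $\beta$ is twice the class of a cyclic algebra of degree $8$; see \cite[Theorem 2.1 and Corollary 2.3]{BB}.

Suppose now that $-1\notin\sq F$. We use the notation of Section \ref{S:general}.
Write $\beta=(z_1\bar z_1,b_1)+(z_2\bar z_2,b_2)$ with $z_1,z_2\in\mg K$ and $b_1,b_2\in\mg F$. By the projection formula and Lemma \ref{L:two}, we have
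$$\beta=\cores(x,y)$$
for some $x,y\in\mg K$.
Let $q$ be the transfer of $\la x,y,-xy\ra$ with respect to the trace of $K/F$. For $c\in\mg K$, the transfer of $\la c\ra$ has determinant $-c\bar c$, up to squares. So $q$ has dimension $6$ and determinant $-1$. Thus $q$ lies in $\I^2F$ and represents $1$.
This means that $(x,y)$ has a slot of trace $1$. After changing $x$ and $y$, we may therefore assume that
$$x+\bar x=1\,.$$

Write $y=y_0+y_1\zeta_4$ with $y_0,y_1\in F$. Since $\beta$ is not a quaternion class, the projection formula shows that $y\notin\mg F\sq K$. As $2\zeta_4=(1+\zeta_4)^2$, it follows that $y_0y_1\neq0$. We set
$$w=\zeta_4y_1/y_0\,,\qquad b=x\bar y^2+\bar xy^2\in F\,,\qquad z=1-b/y^2\,.$$
Then $y=y_0(1+w)$ and
$$y^2z=(x+\bar x)y^2-b=x(y^2-\bar y^2)=4y_0^2wx\,.$$
Hence $z\in wx\sq K$, and so
$$(z,y)=(x,y)+(w,y_0)+(w,1+w)\,.$$
Here $(w,1+w)=(-w,1+w)=0$, and $\cores(w,y_0)=(y_1^2/y_0^2,y_0)=0$. Therefore $\cores(z,y)=\beta$. As $\beta\neq0$, we have $z\neq1$, that is, $b\neq0$.

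Set $\delta=\cores(z,y)_4$. Then $2\delta=\beta$.
Over $M=F(\zeta_8)$, the relation $(z,b/y^2)_8=0$ gives $(z,y)_4=(z,b)_8$.
By the choice of $F'$, we have $M\simeq K\otimes_FF'$. Since corestriction commutes with scalar extension, we obtain that
$$\delta_{F'}=\cores_{M/F'}(z,b)_8\,.$$
Now $(z,b)_8$ is the cup product $\chi\cup b$ for a character $\chi$ of order dividing $8$ of the absolute Galois group of $M$.
As $b\in F'$, the projection formula yields $\delta_{F'}=\cores_{M/F'}(\chi)\cup b$. This is the class of a cyclic $F'$-algebra of degree dividing $8$.
\end{proof}

\begin{thm}\label{T:I3}
Assume that $\I^3F=0$, and let $l\in\nat$ be such that $\lambda_2(F)\leq l$. Let $\alpha\in\Br_4(F)$ have index $2^n$. Then $n\leq\lceil\frac52l\rceil+1$. If one of $-1$, $2$, $-2$ is a square in $F$, then $n\leq\lceil\frac52l\rceil$.
\end{thm}
\begin{proof}
Set $t=\lfloor\frac l2\rfloor$, and write $2\alpha$ as a sum of $l$ quaternion classes.
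We apply Proposition \ref{P:biquat} to $t$ disjoint pairs among them, and Proposition \ref{P:known}\,$(b)$ to the remaining class if $l$ is odd.
This yields $\delta\in\Br(F)$ with $2\delta=2\alpha$ and $\log_2\ind\delta_{F'}\leq3t+2(l-2t)=2l-t$.
As $\alpha-\delta\in\Br_2(F)$ has index at most $2^l$, we get $\log_2\ind\alpha_{F'}\leq3l-t=\lceil\frac52l\rceil$.
Both claims follow, since $\ind\alpha$ divides $[F':F]\cdot\ind\alpha_{F'}$.
\end{proof}

\begin{cor}\label{C:u6}
Assume that $F$ is nonreal with $u(F)=6$ and that one of $-1$, $2$, $-2$ is a square in $F$.
Then every central $F$-division algebra $D$ of exponent $4$ has degree at most $32$.
If $D$ has degree $32$, then it is the tensor product of a cyclic algebra of degree $8$ and two quaternion algebras.
\end{cor}
\begin{proof}
All $3$-fold Pfister forms over $F$ are isotropic, so $\I^3F=0$. Moreover $\lambda_2(F)\leq2$ and $F'=F$.
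Let $\alpha$ be the class of $D$. By Proposition \ref{P:biquat}, we have $2\alpha=2\delta$ for the class $\delta$ of a cyclic algebra $C$ of degree dividing $8$.
As $\alpha-\delta\in\Br_2(F)$, the algebra $D$ is Brauer equivalent to $C\otimes_FQ_1\otimes_FQ_2$ for two quaternion algebras $Q_1$ and $Q_2$. It remains to compare degrees.
\end{proof}

The construction in \cite[Section 4]{BB} shows that this bound is attained, whatever roots of unity are present.

\begin{ex}\label{E:opt}
Let $F_0$ be an algebraically closed field of characteristic different from $2$, and consider $\alpha=(X,Y)_{32}$ over $F_0(X,Y)$. For $j\in\mathbb Z$, the class $j\alpha$ has index $32/\gcd(j,32)$.
Let $F_1$ be the function field of a Severi--Brauer variety of $4\alpha$.
By the index reduction formula of \cite{SvdB}, the index of $j\alpha_{F_1}$ is the minimum of the indices of the classes $(j+4r)\alpha$ for $r\in\mathbb Z$.
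Hence $\alpha_{F_1}$ has exponent $4$ and index $32$, and $2\alpha_{F_1}$ has index $16$.
For a class with these properties, \cite[Proposition 4.3]{BB} provides a field extension $F/F_1$ such that $u(F)\leq6$ and $\alpha_F$ still has exponent $4$ and index $32$.
Theorem \ref{T:BB}\,$(a)$ excludes that $u(F)\leq5$, so $u(F)=6$.
\end{ex}

Among fields containing $\zeta_8$, the first case of Question \ref{Q:main} left open is $u(F)=8$. There, Corollary \ref{C:roots} lowers the bound from $2^9$ to $2^8$, while a positive answer would give $2^7$.

\end{document}
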